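\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,cite}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\pe}{\mathsf{pe}}
\newcommand{\pout}{\mathsf{out}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{The Reliability Function of the DNA Storage Channel and the Optimality of Coded Indexing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage system is studied in which $M$ unordered DNA molecules of length about $\beta\log M$ are written, and $N$ random draws from them are read through a noisy sequencing channel. The exact error exponent was known for schemes that decode each read separately. Here, the optimal exponent over all codes and decoders is determined, at every positive rate, for every discrete memoryless sequencing channel whose capacity exceeds $1/\beta$. Both a convergent and a divergent coverage depth $N/M$ are treated. The exponent is attained by coded-index codebooks, and is in general strictly larger than that of separate decoding. The achievability part holds for arbitrary sequencing channels. For a convergent coverage depth, the proof also gives the storage capacity for every discrete memoryless sequencing channel and every $\beta$, and a limit formula for the optimal exponent under insertions and deletions.
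\end{abstract}

\section{Introduction}

Data stored in DNA is split among many short molecules, and is retrieved from noisy reads of a random sample of them. Weinberger \cite{W} showed that a concatenated code with a coded index makes the error probability of such a system exponentially small in the number of reads. In this paper, we improve that exponent and its later refinement, and prove that for memoryless sequencing no further improvement is possible, by any code or decoder.

\paragraph*{The DNA storage channel model}
One of $e^{MLR}$ messages is written to $M$ molecules, each having $L\approx\beta\log M$ symbols. A \emph{read} is produced by picking a stored molecule uniformly at random and passing it through a \emph{sequencing channel}. The decoder gets $N$ independent reads, and is not told where they came from. The ratio $N/M$ is the \emph{coverage depth}.

\paragraph*{Capacity}
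Suppose that $N/M\to\alpha$, and that the sequencing channel is a discrete memoryless channel (DMC) $W$. Let $I_d(P)$ be the mutual information between an input with law $P$ and $d$ independent outputs of $W$, and let $\pi_\alpha$ be the Poisson distribution with mean $\alpha$. Following Shomorony and Heckel \cite{SH}, the works \cite{Lenz,WM} showed that the capacity is
\begin{equation}
\max_{P}\sum_{d\geq1}\pi_\alpha(d)\left(I_d(P)-1/\beta\right)\label{eq:old}
\end{equation}
when $\beta$ is large enough relative to the noise. Recently, Liu and Raviv \cite{LR} found the capacity for all $\beta$ in the model where $W$ is a binary symmetric channel (BSC) and every molecule is read exactly once. They left open the cases of other DMCs, of insertions and deletions, and of repeated reads.

\paragraph*{Error probability}
Weinberger and Merhav \cite{WM} gave a lower bound on the exponent for DMCs, and identified \emph{outage}, meaning a sample too poor to support the rate, as its dominant error event. The main theorem of \cite{W} allows any sequencing channel that has a reliable inner code of rate $R_b>1/\beta$. With $R_0:=R/(R_b-1/\beta)$, it gives the exponent $d_b(1-R_0\|e^{-\alpha})$ on the scale $M$ when $N/M\to\alpha$ and $R_0<1-e^{-\alpha}$. When $N/M\to\infty$, it gives an exponent between $(1-R_0)/4$ and $(1-R_0)/2$ on the scale $N$. Ling and Scarlett \cite{LS} raised the first value to the exponent of the event that at most $R_0M$ distinct molecules are sampled, and the second to $\log(1/R_0)$. They also proved that these values are optimal among schemes that use the inner code as a black box, with a hard decision on each read. A different model, in which the decoder chooses when to stop reading, is studied in \cite{LWS}.

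\paragraph*{Motivation}
Under hard decisions, a molecule that is read ten times delivers no more data than a molecule that is read once. The converse of \cite{LS} therefore does not limit decoders that combine reads. Such decoders face their own obstacle, since noise may prevent them from telling which reads belong together. To find the reliability function one has to know exactly how much $d$ reads of one molecule are worth, at every noise level.

\paragraph*{Our contribution}
We show that for a DMC they are worth
\begin{equation}
g_d(P)=\Big[\min\big\{d\,(I_1(P)-1/\beta),\;I_d(P)-1/\beta\big\}\Big]_+\label{eq:gP}
\end{equation}
nats per symbol. In the first term each read pays the indexing cost $1/\beta$, and in the second the reads are combined and pay it once. When $N/M\to\alpha$, the reliability function is the exponent of the event that the average worth of the molecules falls to $R$, maximized over $P$. When $N/M\to\infty$, at any speed, it is $[\log(C_\infty/R)]_+$, where $C_\infty+1/\beta$ is the largest entropy of an input with $I_1(P)\geq1/\beta$. Both exponents are attained by coded-index codebooks in the sense of \cite{W}.

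\paragraph*{Comparison with previous works}
Our achievability bound holds for any sequencing channel. It contains the exponents of \cite{LS}, and hence those of \cite{W}, as a special case, and it is strictly better on every BSC with $0<w<1/2$ and capacity above $1/\beta$. The gain comes from a decoder that processes the reads jointly and, unlike that of \cite{W}, is not designed for low complexity. Our converse extends the single-read converse of \cite{LR} in the three directions mentioned above. It also shows that \eqref{eq:old} is not always achievable, contrary to the statement of \cite[Thm.~5]{WM}; an elementary example appears in Sec.~\ref{sec:main}.

Several ideas are taken from earlier work. The outage viewpoint is from \cite{WM}, and the use of a genie that groups the reads is from \cite{Lenz}. The strategy of approximating all output distributions by a small fixed family is from \cite{LR}. We build the family by random subsampling, as in channel resolvability \cite{HV}. The pairing of confusable codewords is adapted from \cite{LS}. The analysis of the decoder uses the deletion method of R\"odl, Ruci\'nski and Janson \cite{RR,JR}, and synchronization errors are handled by revealing block boundaries, a technique that goes back to Dobrushin \cite{Dob}.

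\paragraph*{Outline}
Sec.~\ref{sec:form} sets up the model. Sec.~\ref{sec:main} states and discusses the theorem, Sec.~\ref{sec:proof} proves it, and Sec.~\ref{sec:sum} concludes. The appendices contain two auxiliary proofs and the extension to insertions and deletions.

\section{Problem Formulation}\label{sec:form}

\subsection{Notation Conventions}

Logarithms are natural, $[M]:=\{1,\ldots,M\}$, $a\wedge b:=\min(a,b)$ and $[a]_+:=\max(a,0)$. The Kullback--Leibler divergence is $D(\cdot\|\cdot)$, and $d_b(\cdot\|\cdot)$ is its binary version. Input alphabets are finite and output alphabets are at most countable. For a channel $V$ and an input law $P$, we write $PV$ for the output law, $I(P,V)$ for the mutual information and $C(V)$ for the capacity. Recall that $I(P,V)$ is continuous and concave in $P$. The memoryless extension of $V$ is $V^{\otimes L}$, and $V^{\oplus d}$ is the channel that returns $d$ independent outputs for one input. The type of $x\in\cX^L$ is $\hat P_x$, and we use the standard estimates on types \cite[Ch.~2]{CK}. Asymptotic notation refers to $M\to\infty$.

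\subsection{Formulation of the DNA Storage Channel}

\paragraph*{The channel model}
A molecule is an element of $\cX^L$, where $L/\log M\to\beta\in(0,\infty)$. A codeword is a tuple $(x_1,\ldots,x_M)$ of molecules. Let $U_1,\ldots,U_N$ be independent and uniform on $[M]$. Given $U^N$, the reads $Y_1,\ldots,Y_N$ are independent, with $Y_i\sim W^{(L)}(\cdot\mid x_{U_i})$ for a sequencing channel $W^{(L)}\colon\cX^L\to\cY^{(L)}$. The number of reads of molecule $m$ is $S_m:=|\{i:U_i=m\}|$.

\paragraph*{The encoder and the decoder}
A codebook $\cC$ assigns a codeword $(x_1(j),\ldots,x_M(j))$ to each of $|\cC|$ messages $j$. A decoder is any map from $Y^N$ to a message.

\begin{defn}[Coded-index codebooks \cite{W}]
A codebook is \emph{coded-index} if there are disjoint sets $\cB_1,\ldots,\cB_M\subset\cX^L$ of the same size such that $x_m(j)\in\cB_m$ for all $m$ and $j$.
\end{defn}

Let $\pe^*_M(R)$ be the infimum of the \emph{average} error probability over all codebooks with $|\cC|\geq e^{MLR}$ and all decoders. Let $\pe^{\rm ci}_M(R)$ be the infimum of the \emph{maximal} error probability when the codebook must also be coded-index. Clearly $\pe^*_M(R)\leq\pe^{\rm ci}_M(R)$.

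\paragraph*{Information rates}
An \emph{input sequence} specifies, for each $M$, a distribution $P^{(L)}$ on $\cX^L$. For $x$ in its support and reads $y^d$, let
\begin{equation}
\imath(x;y^d):=\log\frac{\prod_{i=1}^dW^{(L)}(y_i\mid x)}{\sum_{x'}P^{(L)}(x')\prod_{i=1}^dW^{(L)}(y_i\mid x')},
\end{equation}
with the value $-\infty$ if the numerator vanishes. Let $X\sim P^{(L)}$, and let $Y^d$ be $d$ independent reads of $X$. As in \cite{VH}, put
\begin{equation}
\underline I_d:=\sup\left\{a:\P[\imath(X;Y^d)<La]\to0\right\}.
\end{equation}
We have $\E[e^{\imath(X;Y^d)-\imath(X;Y^{d+1})}]\leq1$ and $\E[e^{\imath(X;Y^d)}]\leq\E[1/P^{(L)}(X)]\leq|\cX|^L$. Markov's inequality thus gives $\underline I_d\leq\underline I_{d+1}\leq\log|\cX|$.

\begin{defn}[Yields]
The \emph{yields} $g=(g_d)_{d\geq0}$ of a nondecreasing sequence $I_1,I_2,\ldots\leq\log|\cX|$ are $g_0:=0$ and
\begin{equation}
g_d:=\min_{b_1+\cdots+b_n=d}\;\sum_{i=1}^n\left[I_{b_i}-1/\beta\right]_+,\label{eq:yield}
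\end{equation}
where the minimum is over all partitions of $d$ into positive integers. The yields of an input sequence are those of $(\underline I_d)$.
\end{defn}

The yields are nondecreasing and at most $\log|\cX|$. We write $g_\infty$ for their limit. If $I_1\leq1/\beta$, they all vanish.

\paragraph*{Memoryless sequencing}
If $W^{(L)}=W^{\otimes L}$ and $P^{(L)}=P^{\otimes L}$, the law of large numbers gives $\underline I_d=I_d(P):=I(P,W^{\oplus d})$. We denote the yields by $g(P)$, and check that they equal \eqref{eq:gP}. Assume $I_1(P)>1/\beta$, as the other case is trivial. The function $h(b):=I_b(P)-1/\beta$ is concave on $b\geq1$, because its increments $I(X;Y_{b+1}\mid Y^b)=I_1(P)-I(Y^b;Y_{b+1})$ do not increase. Let $c:=h(1)\wedge(h(d)/d)$. Then $h(b)\geq cb$ at $b=1$ and $b=d$, and so at all $b$ between them. Every partition of $d$ therefore has value at least $cd$. This value is attained by the finest or by the coarsest partition.

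\section{Main Result}\label{sec:main}

For yields $g$, a depth $\alpha>0$ and a rate $R>0$, define the \emph{outage exponent}
\begin{equation}
E_\alpha(R,g):=\sup_{\lambda\in\mathbb R,\;\rho\geq0}\Big\{\lambda\alpha-\rho R-\log\sum_{d\geq0}\pi_\alpha(d)\,e^{\lambda d-\rho g_d}\Big\}.\label{eq:dual}
\end{equation}
Appendix \ref{app:dual} shows that the supremum is attained, that $E_\alpha(\cdot,g)$ is finite, convex and continuous on $(0,\infty)$, and that
\begin{equation}
E_\alpha(R,g)=\inf\Big\{D(q\|\pi_\alpha):\ \sum_ddq_d=\alpha,\ \sum_dq_dg_d\leq R\Big\},\label{eq:primal}
\end{equation}
where $q$ ranges over the finitely supported distributions on $\{0,1,\ldots\}$.

\begin{thm}\label{thm:main}
Let $R>0$.

\emph{(a)} Let the sequencing channel be arbitrary, and let $g$ be the yields of an input sequence with $\underline I_1>1/\beta$.
\begin{itemize}
\item If $N/M\to\alpha\in(0,\infty)$, then
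\begin{equation}
\liminf_{M\to\infty}-\frac1M\log\pe^{\rm ci}_M(R)\geq E_\alpha(R,g).\label{eq:a1}
\end{equation}
\item If $N/M\to\infty$, then
\begin{equation}
\liminf_{M\to\infty}-\frac1N\log\pe^{\rm ci}_M(R)\geq\left[\log\frac{g_\infty}R\right]_+.\label{eq:a2}
\end{equation}
\end{itemize}

\emph{(b)} Let $W^{(L)}=W^{\otimes L}$, where $W$ is a DMC with distinct rows and $C(W)>1/\beta$. Let $\pe_M$ stand for either $\pe^*_M$ or $\pe^{\rm ci}_M$.
\begin{itemize}
\item If $N/M\to\alpha\in(0,\infty)$, then
\begin{equation}
\lim_{M\to\infty}-\frac1M\log\pe_M(R)=\max_PE_\alpha(R,g(P)).\label{eq:b1}
\end{equation}
\item If $N/M\to\infty$, then
\begin{equation}
\lim_{M\to\infty}-\frac1N\log\pe_M(R)=\left[\log\frac{C_\infty}R\right]_+,\qquad C_\infty:=\max_{P:\,I(P,W)\geq1/\beta}H(P)-\frac1\beta.\label{eq:b2}
\end{equation}
\end{itemize}
\end{thm}

Assuming distinct rows loses no generality, since deleting a duplicate input letter does not change $\pe^*_M$. The condition $C(W)>1/\beta$ is implied by the assumption $R_b>1/\beta$ of \cite{W,LS}.

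\begin{cor}[Capacity]\label{cor:cap}
Let $N/M\to\alpha\in(0,\infty)$. For every DMC $W$ and every $\beta>0$, the capacity of the DNA storage channel is $\max_P\sum_d\pi_\alpha(d)g_d(P)$.
\end{cor}

A \emph{synchronization channel} replaces each input symbol, independently, by a random finite string whose law depends on that symbol, and outputs the concatenation of the strings. This includes independent insertions, deletions and substitutions. Assume that the mean length of each string is at most $\ell\in(0,\infty)$. Let $W_n$ be the action of the channel on $\cX^n$. For a law $P$ on $\cX^n$, let $g^{(n)}(P)$ be the yields of the sequence $\frac1nI(P,W_n^{\oplus d})$, and put $E^{(n)}(R):=\sup_PE_\alpha(R,g^{(n)}(P))$.

\begin{cor}[Insertions and deletions]\label{cor:sync}
Let $N/M\to\alpha\in(0,\infty)$ and $R>0$. For a synchronization channel, the limit $E^*(R):=\lim_M-\frac1M\log\pe^*_M(R)$ exists. For every $n$,
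\begin{equation}
E^{(n)}(R+\alpha\epsilon_n)\leq E^*(R)\leq E^{(n)}(R),\qquad\epsilon_n:=\frac{1+\log(1+n\ell)}n,\label{eq:sync}
\end{equation}
and the two bounds differ by $O(\epsilon_n)$ as $n\to\infty$.
\end{cor}

\paragraph*{Discussion}
\begin{enumerate}
\item \emph{The earlier exponents.} Let $P^{(L)}$ be uniform on an inner code of rate $R_b>1/\beta$ whose error probability $\pe_b$ vanishes. Then $\imath(X;Y^d)\leq LR_b$. The posterior probability of $X$ given one read is below $e^{-\epsilon L}$ with probability at most $\pe_b+e^{-\epsilon L}$. Hence $\underline I_d=R_b$ and $g_d=R_b-1/\beta$ for all $d\geq1$. With these flat yields, \eqref{eq:a1} and \eqref{eq:a2} are the exponents of \cite{LS}. Imposing $\lambda=0$ in \eqref{eq:dual} gives the exponent $d_b(1-R_0\|e^{-\alpha})$ of \cite{W}.

\item \emph{Strict improvement.} For a DMC, the flat yields are largest at $R_b=C(W)$. Suppose that a capacity-achieving input $P$ has $I_2(P)>I_1(P)$, as is the case for a BSC with crossover probability $0<w<1/2$. Then $g(P)$ dominates the flat yields, strictly so for $d\geq2$. If the exponent of the flat yields is positive, it is attained in \eqref{eq:dual} with $\rho>0$, and the same $(\lambda,\rho)$ gives a larger value for $g(P)$. Also $C_\infty\geq I_2(P)-1/\beta>C(W)-1/\beta$. Thus \eqref{eq:b1} and \eqref{eq:b2} exceed the best exponents of \cite{LS} at every rate at which the latter are positive.

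\item \emph{An example.} Take a BSC with $w=0.11$, and $1/\beta=0.4$ bits. Then $g_1,\ldots,g_4\approx0.1,\,0.2,\,0.3,\,0.4$ bits, and $C_\infty=0.6$ bits. Let $N/M\to\infty$ and $R=0.05$ bits. The exponent of \cite{W} is at most about $0.25$, that of \cite{LS} is about $\log2\approx0.69$, and the optimal one is $\log12\approx2.48$.

\item \emph{The range of validity of \eqref{eq:old}.} Let $P$ maximize \eqref{eq:old}, and suppose that $I(Y_1;Y_2)=2I_1(P)-I_2(P)$ is at least $1/\beta$. In the notation of Sec.~\ref{sec:form} this reads $h(2)\leq2h(1)$, and concavity gives $h(d)\leq dh(1)$ for all $d$. Corollary \ref{cor:cap} then reduces to \eqref{eq:old}. Some condition is necessary, although \cite[Thm.~5]{WM}, quoted in \cite{W}, asserts that \eqref{eq:old} is achievable for all DMCs and all $\beta>1$. To see this directly, let $W$ have three distinct rows and two output letters, and let $\beta=1.2$. There are $2^L=O(M^{0.84})$ possible reads. The multiset of reads, which is a sufficient statistic, takes at most $(N+1)^{2^L}=e^{o(M)}$ values, so the capacity is zero. Yet \eqref{eq:old} tends to $\log3-1/1.2>0$ as $\alpha\to\infty$.

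\item \emph{Proof outline.} Sec.~\ref{sec:out} estimates the outage probability. Secs.~\ref{sec:dec} and \ref{sec:rc} construct codes that fail with probability $e^{-\omega(M)}$ unless there is an outage, and that make undetected errors with probability $e^{-\omega(M)}$. The latter property allows a vote among batches of reads, which handles $N/M\to\infty$. For the converse, Sec.~\ref{sec:approx} approximates the law of a read using only $M/L$ molecules, which take $O(M)$ nats to describe. This leads to a mutual information bound in Sec.~\ref{sec:conv1}, and to a pigeonhole argument in Sec.~\ref{sec:conv2}.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The Outage Probability}\label{sec:out}

For yields $g$, let $\pout(R):=\P[\sum_{m}g_{S_m}\leq MR]$.

\begin{lem}\label{lem:out}
Let $N/M\to\alpha\in(0,\infty)$.
\begin{enumerate}
\item $\liminf_M-\frac1M\log\pout(R)\geq E_\alpha(R,g)$.
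\item Let $q$ be finitely supported with mean $\alpha$. There are distributions $q^{(M)}\to q$, supported on a fixed finite set, such that $S^M$ has type $q^{(M)}$ with probability at least $e^{-MD(q\|\pi_\alpha)-o(M)}$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Let $\tilde S_1,\ldots,\tilde S_M$ be independent with law $\pi_\alpha$. Then $S^M$ is distributed as $\tilde S^M$ conditioned on $\sum_m\tilde S_m=N$. By Stirling's formula, this event has probability $e^{-o(M)}$. So for $\lambda\in\mathbb R$ and $\rho\geq0$,
\begin{equation}
\pout(R)\leq e^{o(M)}\,\E\exp\Big[\lambda\Big(\sum_m\tilde S_m-N\Big)+\rho\Big(MR-\sum_mg_{\tilde S_m}\Big)\Big].
\end{equation}
The expectation factorizes, and the first claim follows from \eqref{eq:dual}.

For the second claim, take a vector of length $M$ with $\lfloor Mq_d\rfloor$ entries equal to $d$ for each $d\geq1$, and zeros elsewhere. Its sum is $N+o(M)$, and it has $\Theta(M)$ positive entries. Changing $o(M)$ entries by one therefore makes the sum exactly $N$. Let $q^{(M)}$ be the resulting type. The vector $\tilde S^M$ has this type with probability $e^{-MD(q^{(M)}\|\pi_\alpha)-O(\log M)}$. This type forces the sum to be $N$, so the conditioning can only increase its probability.
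\end{IEEEproof}

\subsection{Error Events for a List-Based Decoder}\label{sec:dec}

In this subsection and the next, we fix an input sequence with $\underline I_1>1/\beta$ and yields $g$. We start with the sub-codes.

\begin{lem}\label{lem:sub}
For large $M$, the support of $P^{(L)}$ contains disjoint sets $\cB_1,\ldots,\cB_M$ of the same size with $P^{(L)}(\cB_m)\geq\frac1{2M}$ for all $m$.
\end{lem}

\begin{IEEEproof}
We have $\imath(X;Y_1)\leq-\log P^{(L)}(X)$ and $\underline I_1>1/\beta$. So for large $M$, the molecules with $0<P^{(L)}(x)\leq\frac1{8M}$ have total mass at least $7/8$. Discard fewer than $M$ of them to make their number a multiple of $M$. This leaves mass at least $3/4$. Deal the rest cyclically to the $M$ sets, in order of decreasing probability. The masses of the sets differ by at most $\frac1{8M}$, so each is at least $\frac5{8M}$.
\end{IEEEproof}

Let $P_m:=P^{(L)}(\cdot\mid\cB_m)$, so that
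\begin{equation}
\sum_{m\in[M]}P_m\leq2MP^{(L)}.\label{eq:dom}
\end{equation}
A \emph{random codeword} has independent molecules $X_m\sim P_m$.

Assume for now that $N/M\to\alpha\in(0,\infty)$, and fix $\epsilon>0$. Choose an integer $\Delta$, and then $\delta>0$, such that
\begin{equation}
\Big(\frac\alpha\Delta+(\Delta+1)\delta\Big)\log|\cX|<\frac\epsilon2,\qquad3\Delta\delta<\frac\epsilon4.\label{eq:par}
\end{equation}
Put $t:=e^{3\Delta\delta L}$. Given the reads $y^N$, the decoder proceeds as follows.
\begin{enumerate}
\item \emph{Lists.} A molecule $x$ in the support of $P^{(L)}$ \emph{matches} a set $A\subset[N]$ if $\imath(x;y_B)\geq L(\underline I_{|B|}-\delta)$ for every nonempty $B\subset A$, where $y_B:=(y_i)_{i\in B}$. For $T\subset[N]$ and $0\leq d\leq\Delta$, let $\cL_d(T)$ be the set of molecules that match some $d$-element subset of $T$. In particular, $\cL_0(T)$ is the whole support.
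\item \emph{Scores.} The set $T$ is \emph{admissible} if
\begin{equation}
\sum_{d=1}^\Delta e^{Lg_d}P^{(L)}(\cL_d(T))\leq t.\label{eq:adm}
\end{equation}
The score of $x$ is $\sigma_T(x):=\max\{g_d:0\leq d\leq\Delta,\ x\in\cL_d(T)\}$.
\item \emph{Decision.} Message $j$ is \emph{accepted} if $\sum_m\sigma_T(x_m(j))\geq M(R+\epsilon/2)$ for some admissible $T$. If exactly one message is accepted, it is output. Otherwise, the decoder declares an erasure.
\end{enumerate}

Admissibility is all that is needed to reject wrong codewords.

\begin{lem}\label{lem:wrong}
For any fixed $y^N$, a random codeword is accepted with probability at most $2^N(4t)^Me^{-ML(R+\epsilon/2)}$.
\end{lem}

\begin{IEEEproof}
Let $T$ be admissible. The arithmetic--geometric mean inequality, \eqref{eq:dom} and \eqref{eq:adm} give
\begin{equation}
\E\Big[e^{L\sum_m\sigma_T(X_m)}\Big]\leq\Big(2\sum_xP^{(L)}(x)e^{L\sigma_T(x)}\Big)^M\leq\big(2(1+t)\big)^M\leq(4t)^M.
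\end{equation}
Apply Markov's inequality, and sum over the at most $2^N$ choices of $T$.
\end{IEEEproof}

It remains to show that the stored codeword has a high score for some admissible $T$. A first-moment bound makes the lists small only with probability $1-e^{-\Theta(L)}$, which is not enough. We improve this to $1-e^{-\Theta(ML)}$ by allowing the reads of a few molecules to be deleted.

\begin{lem}\label{lem:true}
Let a random codeword be stored, and condition on $U^N$. With probability $1-e^{-\omega(M)}$, uniformly in $U^N$, there is an admissible $T$ such that $\sum_m\sigma_T(X_m)\geq\sum_mg_{S_m}-\epsilon M/2$.
\end{lem}

\begin{IEEEproof}
Let $A_m$ be the positions of the first $S_m\wedge\Delta$ reads of molecule $m$. The pairs $(X_m,Y_{A_m})$ are independent over $m$. Let $r:=\lceil\delta M\rceil$.

\emph{Step 1: The mean size of the lists.} For $K\subset[M]$ with $1\leq|K|\leq\Delta$, let
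\begin{equation}
w_K:=\sum_Ae^{Lg_{|A|}}P^{(L)}(\{x:x\text{ matches }A\}).
\end{equation}
The sum is over the sets $A\subset\bigcup_{m\in K}A_m$ with $|A|\leq\Delta$ that meet $A_m$ for every $m\in K$. Thus $w_K$ depends only on the pairs indexed by $K$.

Fix $x$. Let $p_{m,b}(x)$ be the probability that $b$ reads $Y^b$ of a molecule drawn from $P_m$ satisfy $\imath(x;Y^b)\geq L(\underline I_b-\delta)$. If the molecule is drawn from $P^{(L)}$ instead, then $\E[e^{\imath(x;Y^b)}]\leq1$. By \eqref{eq:dom} and Markov's inequality, for large $M$,
\begin{equation}
2^\Delta\sum_mp_{m,b}(x)\leq2^{\Delta+1}Me^{-L(\underline I_b-\delta)}\leq e^{-L(\underline I_b-1/\beta-2\delta)}.\label{eq:pmb}
\end{equation}
Each $A$ that occurs in $\sum_Kw_K$ is a union of nonempty sets $B_i\subset A_{m_i}$ with $m_1<\cdots<m_n$. Let $b_i:=|B_i|$. By independence, $x$ matches $A$ with probability at most $\prod_ip_{m_i,b_i}(x)$. Given $m_i$, there are at most $2^\Delta$ choices of $B_i$. Summing over the $m_i$ and $B_i$ by means of \eqref{eq:pmb}, and averaging over $x$, we obtain
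\begin{equation}
\sum_K\E[w_K]\leq\sum_{(b_1,\ldots,b_n)}e^{Lg_{b_1+\cdots+b_n}}\prod_{i=1}^ne^{-L(\underline I_{b_i}-1/\beta-2\delta)}\leq2^\Delta e^{2\Delta\delta L}.\label{eq:mean}
\end{equation}
The middle sum is over the fewer than $2^\Delta$ nonempty tuples of positive integers with sum at most $\Delta$. The last inequality uses \eqref{eq:yield} and $\underline I_b>1/\beta$.

\emph{Step 2: Deletion.} This step follows \cite{RR,JR}. Let $Z:=\sum w_{K_1}\cdots w_{K_r}$, summed over the $r$-tuples of pairwise disjoint sets. By independence and \eqref{eq:mean}, $\E[Z]\leq(2^\Delta e^{2\Delta\delta L})^r$. Suppose that $\sum_{K:K\cap F=\emptyset}w_K>t$ for every $F\subset[M]$ with $|F|\leq\Delta r$. Summing over $K_r$, then over $K_{r-1}$, and so on, gives $Z\geq t^r$. By Markov's inequality, this has probability at most $(2^\Delta e^{-\Delta\delta L})^r=e^{-\omega(M)}$.

Outside this event, some $F$ with $|F|\leq\Delta r$ has $\sum_{K:K\cap F=\emptyset}w_K\leq t$. By the union bound, this sum dominates the left side of \eqref{eq:adm} for $T:=\bigcup_{m\notin F}A_m$. So this $T$ is admissible.

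\emph{Step 3: Atypical molecules.} Call $m$ \emph{bad} if $X_m$ does not match $A_m$. By \eqref{eq:dom},
\begin{equation}
\sum_m\P[m\text{ is bad}]\leq2M\sum_{b=1}^\Delta\binom\Delta b\,\P\big[\imath(X;Y^b)<L(\underline I_b-\delta)\big]=:M\eta_M,
\end{equation}
where $X\sim P^{(L)}$. The definition of $\underline I_b$ gives $\eta_M\to0$. By independence, the probability of at least $r$ bad indices is at most $(M\eta_M)^r/r!\leq(e\eta_M/\delta)^r=e^{-\omega(M)}$.

Now suppose that neither exceptional event occurs. If $m\notin F$, $m$ is not bad, and $S_m\leq\Delta$, then $\sigma_T(X_m)\geq g_{S_m}$. At most $(\Delta+1)r+N/\Delta$ indices violate one of these conditions, and each loses at most $\log|\cX|$. By \eqref{eq:par}, the total loss is below $\epsilon M/2$ for large $M$.
\end{IEEEproof}

\subsection{Random Coding Analysis}\label{sec:rc}

\begin{prop}[Erasures and undetected errors]\label{prop:rc}
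Let $N/M\to\alpha\in(0,\infty)$ and $R,\epsilon>0$. There are coded-index codebooks with $|\cC|\geq e^{MLR}$, decoders with an erasure option, and positive numbers $u_M=e^{-\omega(M)}$, with the following property. For every stored message, a wrong message is output with probability at most $u_M$, and an erasure is declared with probability at most $4\,\pout(R+\epsilon)+u_M$.
\end{prop}

\begin{IEEEproof}
Draw $2\lceil e^{MLR}\rceil$ independent random codewords. Given the codebook and the stored message $j$, let $f_j$ be the probability that $j$ is not accepted, and let $v_j$ be the probability that another message is accepted. Lemma \ref{lem:true} gives $\E[f_j]\leq f$ for a positive $f=\pout(R+\epsilon)+e^{-\omega(M)}$. The other codewords are independent of the reads, so Lemma \ref{lem:wrong} and \eqref{eq:par} give $\E[v_j]\leq v:=e^{-\epsilon ML/4+O(M)}$.

For some codebook, the average of $f_j/f+v_j/v$ over $j$ is at most $2$. At least half of its messages then have $f_j\leq4f$ and $v_j\leq4v$. Expurgating the other messages leaves $f_j$ unchanged and does not increase $v_j$. A wrong output now has probability at most $4v$, and an erasure at most $4f+4v$.
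\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}(a)]

\textbf{Case $N/M\to\alpha$:} Count erasures as errors. Proposition \ref{prop:rc} and Lemma \ref{lem:out} give the exponent $E_\alpha(R+\epsilon,g)$. Letting $\epsilon\downarrow0$ proves \eqref{eq:a1}.

\textbf{Case $N/M\to\infty$:} We may assume $R<g_\infty$. Choose $d$ and $\epsilon$ with $\theta:=(R+\epsilon)/g_d<1$, and a large integer $\alpha>d$. Take the code that Proposition \ref{prop:rc} provides for $\alpha M$ reads.

In an outage of $\alpha M$ reads at rate $R+\epsilon$, at most $\theta M$ molecules are read $d$ or more times. The other molecules account for at most $dM$ reads. Hence some $(\alpha-d)M$ reads all come from a set of at most $\theta M$ molecules. By the union bound,
\begin{equation}
\pout(R+\epsilon)\leq2^M\binom{\alpha M}{dM}\theta^{(\alpha-d)M}\leq e^{-M\kappa},\qquad\kappa:=(\alpha-d)\log\frac1\theta-d\log\frac{e\alpha}d-\log2.
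\end{equation}

Split the reads into $n:=\lfloor N/(\alpha M)\rfloor$ batches of size $\alpha M$, ignoring the remainder. Decode each batch, and output a message that is returned most often. Let $\xi_i$ be $-1$, $0$ or $1$, according to whether batch $i$ is decoded correctly, erased, or decoded wrongly. Given the message, the $\xi_i$ are independent, and an error implies $\sum_i\xi_i\geq0$. With $z:=u_M^{-1/2}\geq1$, the error probability is at most
\begin{equation}
\big(\E[z^{\xi_1}]\big)^n\leq\big(z^{-1}+4e^{-M\kappa}+u_M+zu_M\big)^n=\big(4e^{-M\kappa}+e^{-\omega(M)}\big)^n.
\end{equation}
The exponent on the scale $N$ is thus at least $\kappa/\alpha$. Letting $\alpha\to\infty$ gives $\log(1/\theta)$. Letting $\epsilon\downarrow0$ and $d\to\infty$ then proves \eqref{eq:a2}.
\end{IEEEproof}

\subsection{Approximation of the Distribution of a Read}\label{sec:approx}

Both converse bounds rest on the following non-asymptotic lemma.

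\begin{lem}\label{lem:approx}
Let $V$ be a channel with input alphabet $\cA$, and let $Q$ be an output distribution that is positive wherever some $V(\cdot\mid a)$ is. Let $k\geq1$ be an integer and $\gamma>0$. For $a^k\in\cA^k$ and $a\in\cA$, define
\begin{equation}
Q_{a^k}:=\frac1{1+\gamma}\Big(\gamma Q+\frac1k\sum_{i=1}^kV(\cdot\mid a_i)\Big),\qquad\psi(a):=\sum_zV(z\mid a)\log\Big(1+\frac{V(z\mid a)}{\gamma kQ(z)}\Big).
\end{equation}
Then, for every distribution $\mu$ on $\cA$,
\begin{equation}
\min_{a^k\in\cA^k}D(\mu V\|Q_{a^k})\leq\log(1+\gamma)+\sum_a\mu(a)\psi(a).\label{eq:approx}
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $A_0,A_1,\ldots,A_k$ be independent with law $\mu$, and let $A^k:=(A_1,\ldots,A_k)$. Fix $z$ with $\mu V(z)>0$. Put $F_i:=V(z\mid A_i)$, $G:=\sum_{i=1}^kF_i$ and $c:=\gamma kQ(z)$. We have $(1+F_0/c)(c+G)\geq c+F_0+G$. By independence, and then by the symmetry of $F_0,\ldots,F_k$,
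\begin{equation}
\E\Big[\frac{F_0}{1+F_0/c}\Big]\,\E\Big[\frac1{c+G}\Big]\leq\E\Big[\frac{F_0}{c+F_0+G}\Big]\leq\frac1k.\label{eq:exch}
\end{equation}
Let $\mu(a\mid z):=\mu(a)V(z\mid a)/\mu V(z)$, and $\phi(z):=\sum_a\mu(a\mid z)\log(1+V(z\mid a)/c)$. By Jensen's inequality, the first factor in \eqref{eq:exch} is at least $\mu V(z)e^{-\phi(z)}$, and the second is at least $e^{-\E\log(c+G)}$. Since $c+G=k(1+\gamma)Q_{A^k}(z)$, taking logarithms gives
\begin{equation}
\E\Big[\log\frac{\mu V(z)}{Q_{A^k}(z)}\Big]\leq\log(1+\gamma)+\phi(z).
\end{equation}
Averaging over $z\sim\mu V$ shows that $\E[D(\mu V\|Q_{A^k})]$ is at most the right side of \eqref{eq:approx}.
\end{IEEEproof}

To bound $\psi$ we use a moment estimate, proved in Appendix \ref{app:mom}. For a DMC $V$ with input alphabet $\cX$, let $Q_V$ be the uniform mixture of the laws $(PV)^{\otimes L}$ over all types $P$ of length $L$.

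\begin{lem}\label{lem:mom}
Let $x\in\cX^L$, $Z\sim V^{\otimes L}(\cdot\mid x)$, $\tau>0$ and $0<s\leq1/2$. Put $v:=LI(\hat P_x,V)-\log\tau+|\cX|(\log(L+1)+2sL)$. Then
\begin{equation}
\E\log\Big(1+\frac{V^{\otimes L}(Z\mid x)}{\tau Q_V(Z)}\Big)\leq\frac1s\log(1+e^{sv})\leq[v]_++\frac{\log2}s.
\end{equation}
\end{lem}

The error terms do not depend on $V$. From now on $k:=\lceil M/L\rceil$, so that $\log k=L/\beta+o(L)$ and $kL=O(M)$.

\subsection{The Converse for a Convergent Coverage Depth}\label{sec:conv1}

In this subsection $N/M\to\alpha\in(0,\infty)$, and $J$ is a uniformly distributed message.

\begin{prop}[Information bound]\label{prop:info}
Let $W$ be any DMC. For every codebook there is a distribution $\bar P$ on $\cX$ with the following property. Let $\cU$ be an event of positive probability that depends only on the type of $S^M$, and let $q_d:=\P[S_1=d\mid\cU]$. Then, under the law conditioned on $\cU$,
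\begin{equation}
I(J;Y^N)\leq ML\sum_dq_dg_d(\bar P)+o(ML),\label{eq:info}
\end{equation}
uniformly in the codebook and in $\cU$.
\end{prop}

\begin{IEEEproof}
All expectations are conditioned on $\cU$.

\emph{Step 1: A genie that bundles the reads.} Given $(J,S^M)$, choose for each $m$ a partition of $S_m$ that attains the minimum \eqref{eq:yield} for the yields $g(\hat P_{x_m(J)})$. For each part $b$ of it, put the item $(x_m(J),b)$ into a multiset $B$. Thus $B$ has between $1$ and $N$ items, from the alphabet $\cA:=\cX^L\times[N]$, and
\begin{equation}
\sum_{(x,b)\in B}b=N,\qquad\sum_{(x,b)\in B}\big[I_b(\hat P_x)-1/\beta\big]_+=\sum_mg_{S_m}(\hat P_{x_m(J)}).\label{eq:bag}
\end{equation}
Let $V$ map the item $(x,b)$ to a bundle of $b$ independent reads of $x$. Let $\mathbf Z$ list the outputs of $V$ for the items of $B$, in uniformly random order. Opening the bundles and shuffling all $N$ reads produces a sequence with the law of $Y^N$ given $(J,S^M)$. By data processing, $I(J;Y^N)\leq I(B;\mathbf Z)$.

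\emph{Step 2: An auxiliary output law.} Apply Lemma \ref{lem:approx} to $V$, with $\gamma=1$ and $Q:=\sum_{b\geq1}2^{-b}Q_{W^{\oplus b}}$. On lists $z^n$ of any length $n\in[N]$, define the distribution
\begin{equation}
\bar Q(z^n):=\frac1{N|\cA|^k}\sum_{a^k\in\cA^k}\prod_{i=1}^nQ_{a^k}(z_i).
\end{equation}
Fix $B$, with $n$ items and empirical distribution $\mu$, and let $P_B$ be the law of $\mathbf Z$ given $B$. Bounding a sum over permutations by a sum over all maps $[n]\to[n]$ gives
\begin{equation}
P_B(z^n)\leq\frac{n^n}{n!}\prod_{i=1}^n\mu V(z_i)\leq e^n\prod_{i=1}^n\mu V(z_i).
\end{equation}
Under $P_B$, each entry of $\mathbf Z$ has law $\mu V$. Therefore
\begin{align}
D(P_B\|\bar Q)&\leq\log N+k\log|\cA|+n+n\min_{a^k}D(\mu V\|Q_{a^k})\nonumber\\
&\leq O(M)+\sum_{(x,b)\in B}\psi(x,b).
\end{align}
Lemma \ref{lem:mom}, applied to $W^{\oplus b}$ with $\tau=k2^{-b}$ and $s=L^{-1/2}$, gives
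\begin{equation}
\psi(x,b)\leq L\big[I_b(\hat P_x)-1/\beta\big]_++b\log2+o(L),
\end{equation}
uniformly in $(x,b)$. Since $I(B;\mathbf Z)\leq\E[D(P_B\|\bar Q)]$, we conclude from \eqref{eq:bag} that
\begin{equation}
I(J;Y^N)\leq L\sum_m\E\big[g_{S_m}(\hat P_{x_m(J)})\big]+o(ML)=L\sum_dq_d\sum_m\E\big[g_d(\hat P_{x_m(J)})\big]+o(ML).\label{eq:types}
\end{equation}
The equality holds because each $S_m$ has law $q$ and is independent of $J$.

\emph{Step 3: A single type.} Let $\mathcal K:=\{P:I(P,W)\geq1/\beta\}$, which is convex. Outside $\mathcal K$ all yields vanish, so we are done if $\mathcal K$ is empty. Otherwise, replace each type in \eqref{eq:types} that lies outside $\mathcal K$ by a fixed element of $\mathcal K$. This cannot decrease the bound. On $\mathcal K$ the clipping in \eqref{eq:gP} is inactive, so $g_d$ is concave there. Let $\bar P$ be the average of the modified types over all molecules of all codewords. Jensen's inequality gives \eqref{eq:info}.
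\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:b1}]
Take any sequence of codes with $|\cC|\geq e^{MLR}$, with average error probabilities $p_M$. Let $\bar P_M$ be the distributions of Proposition \ref{prop:info}. Pass to a subsequence along which $-\frac1M\log p_M$ tends to its limit superior and $\bar P_M$ tends to some $\bar P$.

Fix $0<R'<R$ and $\epsilon>0$. By \eqref{eq:primal}, there is a finitely supported $q$ with mean $\alpha$ such that
\begin{equation}
\sum_dq_dg_d(\bar P)\leq R',\qquad D(q\|\pi_\alpha)\leq E_\alpha(R',g(\bar P))+\epsilon.
\end{equation}
Let $\cU$ be the event that $S^M$ has the type $q^{(M)}$ of Lemma \ref{lem:out}. Each $g_d$ is continuous, so \eqref{eq:info} gives $I(J;Y^N)\leq ML(R'+o(1))$ conditionally on $\cU$. The message is still uniform given $\cU$. By Fano's inequality and Lemma \ref{lem:out},
\begin{equation}
p_M\geq\P[\cU]\Big(1-\frac{R'}R-o(1)\Big)\geq e^{-MD(q\|\pi_\alpha)-o(M)}.
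\end{equation}
Letting $\epsilon\downarrow0$ and $R'\uparrow R$, we obtain
\begin{equation}
\limsup_{M\to\infty}-\frac1M\log p_M\leq E_\alpha(R,g(\bar P)).\label{eq:conv}
\end{equation}
This bound holds for any DMC.

In the other direction, part (a) with $P^{(L)}=P^{\otimes L}$ shows that the exponent of $\pe^{\rm ci}_M(R)$ is at least $E_\alpha(R,g(P))$ whenever $I(P,W)>1/\beta$. For all other $P$, the yields vanish and $E_\alpha(R,g(P))=0$. Applying \eqref{eq:conv} to codes with $p_M\leq\pe^*_M(R)+e^{-M^2}$ proves \eqref{eq:b1}, and shows that the maximum is attained.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:cap}]
If $0<R<\sum_d\pi_\alpha(d)g_d(P)$, then $I(P,W)>1/\beta$. Taking $\lambda=0$ and a small $\rho>0$ in \eqref{eq:dual} gives $E_\alpha(R,g(P))>0$, so $R$ is achievable by \eqref{eq:a1}. For the converse, let $\cU$ in Proposition \ref{prop:info} be the sure event. Then $q$ is $\mathrm{Binomial}(N,1/M)$, which tends to $\pi_\alpha$ in total variation. Fano's inequality completes the proof.
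\end{IEEEproof}

Choosing instead $N=M$ and $\cU=\{S_m=1\text{ for all }m\}$ gives the upper bound $[C(W)-1/\beta]_+$ for the single-read model. For the BSC, this is the bound of \cite{LR}.

\subsection{The Converse for a Divergent Coverage Depth}\label{sec:conv2}

\begin{IEEEproof}[Proof of \eqref{eq:b2}]
We first record what part (a) gives. Since the rows of $W$ are distinct, the input letter can be identified from many outputs, and so $I_d(P)\to H(P)$. Hence $g_\infty(P)=H(P)-1/\beta$ whenever $I(P,W)>1/\beta$. Every $P$ with $I(P,W)\geq1/\beta$ is a limit of such distributions, as is seen by mixing it with a capacity-achieving input. So \eqref{eq:a2} gives the lower bound in \eqref{eq:b2}.

For the upper bound, fix $\theta\in(0,1)$ with $\theta C_\infty<R$. For $\eta>0$, let
\begin{equation}
H_\eta:=\max\{H(P):I(P,W)\geq1/\beta-\eta\}.
\end{equation}
Then $H_\eta\geq C(W)>1/\beta$. By compactness, $H_\eta\to C_\infty+1/\beta$ as $\eta\downarrow0$. Fix $\eta$ such that $\theta(H_\eta-1/\beta)<R$. Call a molecule $x$ \emph{strong} if $I(\hat P_x,W)\geq1/\beta-\eta$, and \emph{weak} otherwise. The number of strong molecules is $G\leq(L+1)^{|\cX|}e^{LH_\eta}$.

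Apply Lemma \ref{lem:approx} with $V=W^{\otimes L}$, $Q=Q_W$ and $\gamma=1/L$. For weak $x$, use Lemma \ref{lem:mom} with $\tau=k/L$ and $s=\frac12\wedge\frac\eta{4|\cX|}$. Then $v\leq-\eta L/2+o(L)$, and so $\psi(x)=o(1)$ uniformly. Thus, for every distribution $\mu$ on weak molecules, there is an $a^k\in(\cX^L)^k$ with $D(\mu V\|Q_{a^k})=o(1)$. By Pinsker's inequality, $\mu V$ and $Q_{a^k}$ are within $o(1)$ in total variation, uniformly in $\mu$.

Now take a codebook with $|\cC|\geq e^{MLR}$, and consider the first $n:=\lceil\theta M\rceil$ molecules of each codeword. Give the codeword a label with two entries. The first is the multiset of the strong molecules among these $n$. The second is a tuple $a^k$ as above for the empirical distribution of the weak ones, or a fixed tuple if there are none. The number of labels is at most
\begin{equation}
\binom{G+n}n|\cX|^{Lk}\leq\Big(e+\frac{eG}n\Big)^ne^{O(M)}\leq e^{\theta ML(H_\eta-1/\beta+o(1))}=o(|\cC|).
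\end{equation}
For large $M$, we can therefore form at least $|\cC|/4$ disjoint pairs of messages with equal labels.

Given message $j$, the reads are independent with law $\Pi_j:=\frac1M\sum_mV(\cdot\mid x_m(j))$. Let $j,j'$ be a pair. Among their first $n$ molecules, the strong ones contribute equally to $\Pi_j$ and $\Pi_{j'}$. The weak ones are equal in number, and their average output laws are within $o(1)$ of each other. Hence $\sum_y\Pi_j(y)\wedge\Pi_{j'}(y)\geq\theta-o(1)$. For any decoder, the error probabilities of $j$ and $j'$ sum to at least
\begin{equation}
\sum_{y^N}\Pi_j^{\otimes N}(y^N)\wedge\Pi_{j'}^{\otimes N}(y^N)\geq\Big(\sum_y\Pi_j(y)\wedge\Pi_{j'}(y)\Big)^N\geq(\theta-o(1))^N.
\end{equation}
It follows that $\pe^*_M(R)\geq\frac14(\theta-o(1))^N$. Letting $\theta\uparrow1\wedge(R/C_\infty)$ completes the proof.
\end{IEEEproof}

\section{Summary}\label{sec:sum}

We have determined the reliability function of the DNA storage channel under memoryless sequencing, and shown that a coded index costs nothing in the exponent. The sequencing noise enters the result only through the yields, and the optimal error probability is governed by samples whose total yield is too small. Deciding on each read separately replaces all the yields by the first one, which is why it loses in both rate and exponent.

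Some questions remain. Our decoder searches over subsets of the reads, and we do not know whether the exponent can be reached efficiently. For a divergent coverage depth, we have proved a converse only for DMCs with $C(W)>1/\beta$. For synchronization channels at a convergent depth, the exponent is given by a limit rather than by a single-letter formula.

\appendices

\section{The Two Forms of the Outage Exponent}\label{app:dual}

Let $\Phi(a,r)$ be the infimum of $D(q\|\pi_\alpha)$ over the finitely supported $q$ with $\sum_ddq_d=a$ and $\sum_dq_dg_d\leq r$, where $\inf\emptyset=\infty$. This function is nonnegative and convex on $\mathbb R^2$, and nonincreasing in $r$. It is finite for $a,r>0$, as is seen by taking $q$ supported on $\{0,d\}$ with $d$ large. The same choice bounds $\Phi(a,r)$ uniformly over all yields, since $g_d\leq\log|\cX|$. In particular, $\Phi$ is continuous for $a,r>0$.

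Let $\Lambda(\lambda,\rho):=\log\sum_d\pi_\alpha(d)e^{\lambda d-\rho g_d}$. If $q$ is feasible for $\Phi(\alpha,R)$ and $\rho\geq0$, Jensen's inequality gives
\begin{equation}
D(q\|\pi_\alpha)\geq\sum_dq_d(\lambda d-\rho g_d)-\Lambda(\lambda,\rho)\geq\lambda\alpha-\rho R-\Lambda(\lambda,\rho).
\end{equation}
So $\Phi(\alpha,R)\geq E_\alpha(R,g)$.

Conversely, $\Phi$ has a subgradient $(\lambda,-\rho)$ at the interior point $(\alpha,R)$ of its domain, and $\rho\geq0$ by monotonicity. Every finitely supported $q$ thus satisfies
\begin{equation}
D(q\|\pi_\alpha)-\sum_dq_d(\lambda d-\rho g_d)\geq\Phi(\alpha,R)-\lambda\alpha+\rho R.
\end{equation}
Take $q_d$ proportional to $\pi_\alpha(d)e^{\lambda d-\rho g_d}$ on $\{0,\ldots,n\}$. As $n\to\infty$, the left side tends to $-\Lambda(\lambda,\rho)$. Hence $\Phi(\alpha,R)\leq\lambda\alpha-\rho R-\Lambda(\lambda,\rho)$. This proves \eqref{eq:primal}, and shows that the supremum in \eqref{eq:dual} is attained.

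\section{Proof of Lemma \ref{lem:mom}}\label{app:mom}

Let $P:=\hat P_x$, let $(X,Y)\sim P\times V$ be a single-letter pair, and put $\xi:=\log P(X\mid Y)-\log P(X)$. Then $\E[\xi]=I(P,V)$. If $\xi\geq0$, then $\xi\leq-\log P(X)$. If $\xi<0$, then $|\xi|\leq-\log P(X\mid Y)$. For $p\in(0,1]$ we have $\sqrt p\log^2p\leq16/e^2$ and $p\log^2p\leq4/e^2$. So for $s\leq1/2$,
\begin{equation}
\E\big[\xi^2e^{s[\xi]_+}\big]\leq\E\Big[\frac{\log^2P(X)}{\sqrt{P(X)}}\Big]+\E\big[\log^2P(X\mid Y)\big]\leq4|\cX|.
\end{equation}
The inequality $e^u\leq1+u+\frac12u^2e^{[u]_+}$ now gives $\E[e^{s\xi}]\leq\exp(sI(P,V)+2|\cX|s^2)$.

Let $F:=V^{\otimes L}(Z\mid x)/(\tau Q_V(Z))$. We have $Q_V\geq(L+1)^{-|\cX|}(PV)^{\otimes L}$. By the weighted arithmetic--geometric mean inequality,
\begin{equation}
\E[F^s]\leq\frac{(L+1)^{s|\cX|}}{\tau^s}\prod_{a:P(a)>0}\E[e^{s\xi}\mid X=a]^{LP(a)}\leq\frac{(L+1)^{s|\cX|}}{\tau^s}\,\E[e^{s\xi}]^L\leq e^{sv}.
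\end{equation}
Finally, $(1+F)^s\leq1+F^s$ and Jensen's inequality give $\E\log(1+F)\leq\frac1s\log(1+\E[F^s])$. The second inequality of the lemma follows from $1+e^{sv}\leq2e^{s[v]_+}$.

\section{Proof of Corollary \ref{cor:sync}}\label{app:sync}

Fix $n$. Cut each molecule into $L':=\lfloor L/n\rfloor$ blocks of length $n$, followed by a tail of fewer than $n$ symbols.

\emph{Upper bound.} For each read, give the decoder the outputs of the $L'$ blocks separately, together with the input symbols of the tail. The actual read can be simulated from these. The tails add at most $Nn\log|\cX|=O(M)$ to the mutual information. The blocks pass through the DMC $W_n$, with length parameter $\beta/n$, and the corresponding yields are $ng^{(n)}(P)$. Hence \eqref{eq:info} holds with $g^{(n)}$ in place of $g$, and with $\bar P$ a law on $\cX^n$. The derivation of \eqref{eq:conv} is unchanged, and gives $\limsup_M-\frac1M\log\pe^*_M(R)\leq E^{(n)}(R)$.

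\emph{Lower bound.} Let $X$ have independent blocks with law $P$ and a fixed tail. Let $Y^d$ be $d$ reads of $X$, and let $\Gamma$ list the $dL'$ lengths of the block outputs in them. The pair $(Y^d,\Gamma)$ is equivalent to the reads parsed into blocks. So its information density with $X$, divided by $L$, tends in probability to $\frac1nI(P,W_n^{\oplus d})$. By the chain rule,
\begin{equation}
\imath(X;Y^d)\geq\imath(X;Y^d,\Gamma)+\log P_{\Gamma\mid Y^d}(\Gamma\mid Y^d).
\end{equation}
Let $G$ be the product of $dL'$ geometric laws on $\{0,1,\ldots\}$, each with mean $n\ell$. Since $\E[G(\Gamma)/P_{\Gamma\mid Y^d}(\Gamma\mid Y^d)]\leq1$, we have $\log P_{\Gamma\mid Y^d}(\Gamma\mid Y^d)\geq\log G(\Gamma)-\sqrt L$ with probability $1-o(1)$. Each length contributes to $-\log G(\Gamma)$ a term with mean at most $\log(1+n\ell)+n\ell\log(1+\frac1{n\ell})\leq n\epsilon_n$. The law of large numbers over the blocks gives
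\begin{equation}
\underline I_d\geq\frac1nI(P,W_n^{\oplus d})-d\epsilon_n.
\end{equation}
By \eqref{eq:yield}, the yields $g$ of this input sequence satisfy $g_d\geq g^{(n)}_d(P)-d\epsilon_n$. Then \eqref{eq:primal} gives
\begin{equation}
E_\alpha(R,g)\geq E_\alpha(R+\alpha\epsilon_n,g^{(n)}(P)).
\end{equation}
The exponent $E_\alpha(R,g)$ is achievable by \eqref{eq:a1} if $\underline I_1>1/\beta$, and is zero otherwise. Taking the supremum over $P$ gives $\liminf_M-\frac1M\log\pe^*_M(R)\geq E^{(n)}(R+\alpha\epsilon_n)$.

\emph{The gap.} By Appendix \ref{app:dual}, $E_\alpha(R/2,g)\leq c$ for all yields $g$, with $c$ depending only on $\alpha$, $R$ and $|\cX|$. Convexity and nonnegativity then give $E_\alpha(R,g)-E_\alpha(R+u,g)\leq2cu/R$ for $u>0$. The two bounds in \eqref{eq:sync} thus differ by at most $2c\alpha\epsilon_n/R$. Letting $n\to\infty$ shows that the limit $E^*(R)$ exists.

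\end{document}
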